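\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cert}{\textsc{Certify}}
\newcommand{\Samp}{\textsc{Sample}}

\title{Optimal Quantum Algorithms for Hypergraph Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spectral sparsifier replaces a graph by a small reweighted subgraph with almost the same quadratic form. Apers and de Wolf (2020) showed that a quantum computer can find one without reading the whole input. For $n$ vertices, $m$ edges and error $\eps$, time $\tO(\sqrt{mn}/\eps)$ suffices, and this is optimal.

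The right bound for hypergraphs of rank $r$ has been open. Liu, Gao, Ji and Ying (2025) gave an algorithm with running time $\tO(r\sqrt{mnr}+r\sqrt{mn}/\eps)$, and conjectured a lower bound of $\Omega(r\sqrt{mn}/\eps)$. We give an algorithm that runs in time $\tO(\sqrt{mnr}/\eps)$, both with their oracle, which returns a whole hyperedge, and with an oracle that returns a single vertex of a hyperedge. We also determine the query complexity for both oracles: it is $\tilde\Theta(\sqrt{mn}/\eps)$ for the first and $\tilde\Theta(\sqrt{mnr}/\eps)$ for the second.
\end{abstract}

\section{Introduction}

Many algorithms for cuts, flows and clustering begin by sparsifying their input. Classically this step has to inspect essentially every edge, and on dense inputs it can cost more than everything that follows. Apers and de Wolf~\cite{AdW} removed this bottleneck for quantum algorithms. They showed that an $\eps$-spectral sparsifier of a graph with $n$ vertices and $m$ edges can be found in time $\tO(\sqrt{mn}/\eps)$, proved a matching lower bound, and asked about speedups for related objects such as hypergraphs.

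Let $H=(V,E,w)$ be a weighted hypergraph whose hyperedges have at most $r$ vertices each; we call $r$ the \emph{rank}. The \emph{energy} of $x\in\mathbb R^V$ is
\[
Q_H(x)=\sum_{e\in E}w_e\max_{u,v\in e}(x_u-x_v)^2 .
\]
An \emph{$\eps$-spectral sparsifier} of $H$ is a reweighted subhypergraph $H'$ with $|Q_{H'}(x)-Q_H(x)|\le\eps Q_H(x)$ for all $x$. If this is required only for $x\in\{0,1\}^V$, then $H'$ is an \emph{$\eps$-cut sparsifier}. Spectral sparsifiers with $O(n\log n\log r/\eps^2)$ hyperedges always exist~\cite{JLS,Lee}, and they can be found classically in time $\tO(mr)$~\cite{JLS}.

Liu, Gao, Ji and Ying~\cite{LGJY} gave the first quantum algorithm for this problem, with running time $\tO(r\sqrt{mnr}+r\sqrt{mn}/\eps)$. This is optimal for constant $r$. However, $r$ may be as large as $n$, and the bound grows with $r$ at least as fast as the classical one. They conjectured a lower bound of $\Omega(r\sqrt{mn}/\eps)$; see also~\cite{JP}. In this work we determine the dependence on the rank. We consider two kinds of access to $H$. A \emph{hyperedge query}, which is the oracle of~\cite{LGJY}, returns the list of vertices of a hyperedge. An \emph{entry query} returns one specified entry of this list.

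\begin{theorem}\label{thm:main}
Let $H$ be a weighted hypergraph with $n$ vertices, $m$ hyperedges and rank $r$, and let $\sqrt{n/m}\le\eps<1$. There is a quantum algorithm that, with high probability, outputs the indices and weights of an $\eps$-spectral sparsifier of $H$ with $O(n\log n\log r/\eps^2)$ hyperedges. It runs in time $\tO(\sqrt{mnr}/\eps)$ with either kind of query. It can also be implemented with $\tO(\sqrt{mn}/\eps)$ hyperedge queries and $\tO(r\sqrt{mn}/\eps)$ other operations.
\end{theorem}

Both query bounds are optimal up to logarithmic factors, even for cut sparsifiers of unweighted hypergraphs, and even if the output may be almost as large as the input.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $2\le r\le n/2$, $n^{-1/2}\le\eps<1$ and $m\ge n/\eps^2$. Suppose that on every unweighted $r$-uniform hypergraph with $n$ vertices and $m$ hyperedges, a quantum algorithm outputs, with probability at least $2/3$, the indices of an $\eps$-cut sparsifier with at most $m/10$ hyperedges. If it uses entry queries, it makes $\Omega(\sqrt{mnr}/\eps)$ of them. If it uses hyperedge queries, it makes $\Omega(\sqrt{mn}/\eps)$ of them.
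\end{theorem}

These theorems settle the conjecture under both natural ways of pricing a hyperedge query. If a query is one step, as in the definition of running time in~\cite{LGJY}, then the conjectured bound is false by a factor of about $\sqrt r$. If a query is charged $r$ steps for the $r$ registers it writes, then the bound is true, and Theorem~\ref{thm:main} attains it without the additional term $r\sqrt{mnr}$.

We now outline the proof of Theorem~\ref{thm:main}. Hypergraph sparsifiers are usually sampled with the help of an auxiliary graph, in which each hyperedge divides its weight among its pairs of vertices. Chen, Khanna and Nagda~\cite{CKN} showed that a suitably \emph{balanced} division gives cut sparsifiers of near-linear size, and spectral versions of balancing were developed in~\cite{KKTY,JLS,Lee}. Once the auxiliary graph is known, the importance of a hyperedge is a maximum over its entries, so sampling can be done by Grover search. The expensive part is balancing, which repeatedly renormalizes the weights inside each of the $m$ hyperedges.

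Our algorithm never balances the input. The proof has three steps. First, we show that an auxiliary graph that is good for one hypergraph remains good, up to logarithmic factors, for every hypergraph with roughly the same energy. Second, we use this to reduce sparsification to polylogarithmically many searches, together with the balancing of short lists of hyperedges. Third, we balance a short list without reading all of its entries, by applying the same reduction to graphs.

Theorem~\ref{thm:main} also yields an optimal query algorithm for \emph{directed} hypergraphs. Here each hyperarc $e$ has a tail $T_e\subseteq V$ and a head $T'_e\subseteq V$, and the energy is $\sum_e w_e\max_{u\in T_e,v\in T'_e}(x_u-x_v)_+^2$. The upper bound below uses a reduction of Khanna, Putterman and Sudan~\cite{KPS}.

\begin{corollary}\label{cor:directed}
For $0<\eps<1$ and $m\ge 2n^2/\eps^2$, an $\eps$-spectral sparsifier of a directed hypergraph, with $\tO(n^2/\eps^2)$ hyperarcs, can be found with $\tO(n\sqrt m/\eps)$ quantum hyperarc queries. If also $\eps\ge n^{-1/2}$, then $\Omega(n\sqrt m/\eps)$ queries are needed to find an $\eps$-cut sparsifier with at most $m/10$ hyperarcs, even when every hyperarc has three vertices.
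\end{corollary}

\smallskip\noindent
{\bf Related Work:}
Soma and Yoshida~\cite{SY} introduced spectral sparsification of hypergraphs. The size bound was improved in~\cite{BST,KKTY,JLS,Lee}, and Liu and Zhang~\cite{LZ} recently removed the factor $\log r$. Our concern is the cost of finding a sparsifier, and our size bound is the same as in~\cite{JLS,Lee,LGJY}. On the quantum side, Apers and Gribling~\cite{AG} extended graph sparsification to tall matrices, Liu and Ji~\cite{LJ} treated generalized linear models, and Jiang and Peng~\cite{JP} treated triangle cuts.

Several of our ingredients come from earlier work. Computing probabilities from a coarse approximation and drawing the sample by Grover search is the strategy of~\cite{AdW,AG}. Approaching the input through a sequence of decreasing regularizers goes back to~\cite{LMP,KLMMS}, and was used for sums of norms in~\cite{JLLS}. Our balancing procedure is a version of the iteration of~\cite{JLS}, which builds on~\cite{CCLY} and on the stars of~\cite{KKTY}. The Gaussian projection in Section~\ref{sec:transfer} is familiar from semidefinite rounding for hypergraphs~\cite{CLTZ}. Our lower bound hides an unsparsifiable graph in a larger input, as in~\cite{AdW}, and is analyzed by an adversary argument in the style of~\cite{BBBV,Amb}.

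\medskip\noindent
{\bf Organization:}
Section~\ref{sec:prelim} fixes the model and states the results we use. Section~\ref{sec:overview} describes the construction and derives Theorem~\ref{thm:main} from three statements, which are proved in Sections~\ref{sec:transfer}, \ref{sec:reduction} and~\ref{sec:certify}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and the appendix proves Corollary~\ref{cor:directed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Every hyperedge has between $2$ and $r\le n$ vertices, and parallel hyperedges are allowed. The input weights lie in $[1,W]$. The notation $\tO$ hides factors polylogarithmic in $n$, $m$, $W$ and $1/\eps$. For the upper bounds we assume that $1/\eps$ and $\log(mW)$ are at most polynomial in $n$. An event holds \emph{with high probability} if it fails with probability at most $n^{-C}$, for a constant $C$ of our choice. We call a number \emph{moderate} if it lies between $2^{-\tO(1)}$ and $2^{\tO(1)}$. A graph is \emph{small} if it has $\tO(n)$ edges and moderate weights.

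A \emph{grounded} hypergraph has vertex set $V\cup\{o\}$, where $o$ is a new vertex, and contains a \emph{ground edge} $\{o,v\}$ of positive weight for each $v\in V$. We write $H^\lambda$ for $H$ together with ground edges of weight $\lambda$. Energies do not change when a constant is added to $x$, so we always set $x_o=0$. Thus
\[
Q_{H^\lambda}(x)=Q_H(x)+\lambda\|x\|^2 .
\]
Two hypergraphs $J$ and $K$ are \emph{$a$-close} if $Q_J\le aQ_K$ and $Q_K\le aQ_J$ everywhere.

\subsection{Effective Resistances and the Sampling Bound}

For a graph $G$ on $V\cup\{o\}$, let $L_G$ be the symmetric $n\times n$ matrix with $x^TL_Gx=Q_G(x)$. Define $b_{uv}$ by $b_{uv}^Tx=x_u-x_v$. If $G$ is connected, then $L_G$ is positive definite, and the \emph{effective resistance} between $u$ and $v$ is $R_G(u,v)=b_{uv}^TL_G^{-1}b_{uv}$. We use three standard facts. First, $R_G$ satisfies the triangle inequality. Second, if $G$ has edge weights $c_f$, then $\sum_fc_fR_G(f)=n$. Third, for $u\ne v$,
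\begin{equation}\label{eq:cond}
1/R_G(u,v)=\min\{x^TL_Gx:\ x_u-x_v=1\}.
\end{equation}
For a hyperedge $e$ we put $R_G(e)=\max_{u,v\in e}R_G(u,v)$.

\begin{lemma}[\cite{SS}]\label{lem:ss}
Given a small connected graph $G$, one can build in classical time $\tO(n)$ a data structure that evaluates, in time $\tO(1)$, a fixed function $\tilde R$ on pairs of vertices. With high probability, $R_G\le\tilde R\le2R_G$ on all pairs.
\end{lemma}

An \emph{underlying graph} of a hypergraph is obtained by replacing each hyperedge $e$ with pairs inside $e$, whose weights are nonnegative and sum to at most $w_e$.

\begin{lemma}[\cite{JLS}]\label{lem:jls}
Let $K$ be a grounded hypergraph with $s$ hyperedges and rank $r$, and let $G$ be a connected underlying graph of $K$. For $0<\eta<1$, let $\rho=C\eta^{-2}\log(sr)\log r$, where $C$ is a large constant. Keep each hyperedge $e$ independently with some probability $q_e\ge\min\{1,\rho w_eR_G(e)\}$, and give it weight $w_e/q_e$. With high probability, the result is an $\eta$-spectral sparsifier of $K$.
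\end{lemma}

This is the guarantee of the procedure \textsf{Subsample} of~\cite{JLS}, with one matrix row for each pair inside each hyperedge. There the weights inside $e$ sum to exactly $w_e$. We may raise them until they do, since this only lowers resistances.

\subsection{The Quantum Model}

Hyperedges are indexed by $[m]$, and the vertices of $e$ are listed in an arbitrary order as $v_{e,1},\dots,v_{e,|e|}$. A hyperedge query to $e$ writes $w_e$, $|e|$ and the whole list into separate registers. An entry query to $(e,j)$ writes $w_e$, $|e|$ and $v_{e,j}$. Queries can be made in superposition, and can be inverted. As in~\cite{AdW,LGJY}, the algorithm has a quantum-read classical-write memory (QRAM), and its \emph{time} is the number of elementary gates, queries and QRAM operations. An arithmetic operation on moderate numbers takes time $\tO(1)$, and as usual we ignore rounding errors.

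\begin{lemma}[Repeated Grover search; see~\cite{AdW}]\label{lem:grover}
If $k$ out of $N$ items are marked, then all marked items can be listed with high probability using $\tO(\sqrt{N(k+1)})$ evaluations of the marking function and other operations.
\end{lemma}

\begin{lemma}[Claim 1 in~\cite{AdW}]\label{lem:random}
A quantum algorithm that runs in time $q$ with query access to a uniformly random string can be simulated without the string, with the same output distribution, in time $\tO(q)$.
\end{lemma}

The simulation only replaces the string, so it makes no further queries to the input. We may therefore attach independent random numbers to all hyperedges and all entries.

\section{Construction of Hypergraph Sparsifiers by Quantum Search}\label{sec:overview}

We first recall where the factors of $r$ arise in~\cite{LGJY}. That algorithm runs the balancing iteration of~\cite{JLS} on the whole input. Each round sparsifies an underlying graph with up to $mr$ edges, and the rounds take total time $\tO(r\sqrt{mnr})$. The algorithm then draws its sample using $\tO(\sqrt{mn}/\eps)$ evaluations of an importance score, each of which costs $\tO(r)$.

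\subsection{Overview of Our Approach}

Suppose that we had a graph $G$ with $\sum_ew_eR_G(e)=\beta$ to use in Lemma~\ref{lem:jls}. Up to a factor of two, $R_G(e)$ is the largest resistance between the first vertex of $e$ and another of its vertices. Hence $e$ is sampled when one of its entries exceeds a random threshold. Finding the sample means finding $\tO(\beta/\eps^2)$ witnesses among $mr$ entries, which takes time $\tO(\sqrt{mr\beta}/\eps)$. We therefore need $\beta=\tO(n)$. The next example, a variant of one in~\cite{CKN}, shows that dividing the weights evenly does not achieve this.

\begin{example}
Let $D$ be a set of $r-1\le n/2$ vertices, and take $M$ copies of $D\cup\{v\}$ for each $v\notin D$. If every hyperedge divides its unit weight evenly among its pairs, then each $v\notin D$ has weighted degree $2M/r$. Hence $R_G(e)\ge r/(2M)$ for all $e$, and $\beta=\Omega(nr)$. If instead every hyperedge puts half of its weight on the pairs that contain $v$, and divides the rest evenly, then $\beta=O(n)$.
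\end{example}

We avoid computing an uneven division for all $m$ hyperedges. Suppose that $J$ is a list of $\tO(n)$ hyperedges whose energy is within a constant factor of that of $H$. We balance $J$ alone, and use the resulting graph to sample from $H$. This needs justification, because $J$ approximates $H$ only on scalar vectors $x$, while resistances are squared distances in $n$ dimensions. We show that the loss is only $O(\log^2r)$. To obtain $J$ in the first place, we start with very heavy ground edges and halve their weight repeatedly. The sample drawn at one stage serves as $J$ for the next.

\subsection{Construction of the Sparsifier}

The only quantum subroutine we need is the following. A \emph{test} is a Boolean function of an entry $(e,j)$, with $2\le j\le|e|$, that can be computed in time $\tO(1)$ from $e$, $j$, $w_e$, $v_{e,1}$, $v_{e,j}$, the QRAM and the random string. Let $I$ be either $E$ or a stored list of hyperedges. An \emph{entry search} over $I$ lists all entries of hyperedges in $I$ that pass the test. A \emph{hyperedge search} lists all hyperedges in $I$ that have a passing entry. Queries to ground edges are answered from the QRAM.

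\begin{lemma}\label{lem:search}
Let $k\ge n$. A search of either kind over $s$ hyperedges, with at most $k$ results, can be done with high probability in time $\tO(\sqrt{srk})$ using either kind of query. It can also be done with $\tO(\sqrt{sk})$ hyperedge queries and $\tO(r\sqrt{sk})$ other operations.
\end{lemma}

\begin{proof}
For $j=2,\dots,r$ in turn, apply Lemma~\ref{lem:grover} to find the hyperedges whose $j$-th entry exists and passes. In a hyperedge search, we store the hyperedges found in earlier turns and leave them unmarked. The position $j$ is classical. Hence, even with hyperedge queries, one evaluation consists of a query, $\tO(1)$ gates that involve only a constant number of its output registers, and the inverse query. If turn $j$ has $k_j$ results, then by the Cauchy--Schwarz inequality the total time is
\[
\sum_j\tO\Big(\sqrt{s(k_j+1)}\Big)\le\tO\Big(\sqrt{sr(k+r)}\Big)=\tO(\sqrt{srk}).
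\]
For the second implementation, apply Lemma~\ref{lem:grover} once, and let each evaluation test all entries of a hyperedge. For an entry search, we then read each of the at most $\min\{s,k\}$ hyperedges found.
\end{proof}

The next definition records what we need from an auxiliary graph. It does not require us to know the underlying graph $G$.

\begin{definition}
A connected graph $\Gamma$ on $V\cup\{o\}$ is a \emph{$\beta$-certificate} for a grounded hypergraph $K$ with weights $w$ if
\begin{enumerate}
\item[(1)] $L_\Gamma\preceq L_G$ for some underlying graph $G$ of $K$, and
\item[(2)] $\sum_{e\in K}w_eR_\Gamma(e)\le\beta$.
\end{enumerate}
\end{definition}

Let $\kappa=8\ln r$, and write $\Gamma/a$ for $\Gamma$ with all weights divided by $a$. The following three theorems are proved in Sections~\ref{sec:transfer}, \ref{sec:reduction} and~\ref{sec:certify}, respectively.

\begin{theorem}\label{thm:transfer}
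Let $J$ and $K$ be $a$-close grounded hypergraphs of rank at most $r$. If $\Gamma$ is a $\beta$-certificate for $J$, then $\Gamma/(a\kappa)$ is an $(a\kappa)^2\beta$-certificate for $K$.
\end{theorem}

\begin{theorem}\label{thm:reduction}
Let $0<\eps<1$. Suppose that a procedure $\Cert$ returns a small $O(n)$-certificate for any grounded hypergraph given as a list of $\tO(n/\eps^2)$ ground edges and hyperedges of $H$, with moderate weights. Then an $\eps$-spectral sparsifier of $H$ with $O(n\log n\log r/\eps^2)$ hyperedges can be found with high probability using $\tO(1)$ calls to $\Cert$, $\tO(1)$ hyperedge searches with $\tO(n/\eps^2)$ results each, and $\tO(n/\eps^2)$ additional time.
\end{theorem}

\begin{theorem}\label{thm:certify}
Let $J$ be a grounded hypergraph given as a list of $s$ ground edges and hyperedges of $H$, with moderate weights. A small $108n$-certificate for $J$ can be found with high probability using $\tO(1)$ entry searches over $J$ with $\tO(s)$ results each, and $\tO(s)$ additional time.
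\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:reduction}, with $\Cert$ given by Theorem~\ref{thm:certify}. In total there are $\tO(1)$ searches. Each is over at most $m+n\le2m$ hyperedges and has $\tO(n/\eps^2)$ results. By Lemma~\ref{lem:search}, they take time $\tO(\sqrt{mnr}/\eps)$, or alternatively $\tO(\sqrt{mn}/\eps)$ hyperedge queries and $\tO(r\sqrt{mn}/\eps)$ other operations. The additional time is $\tO(n/\eps^2)$, and $n/\eps^2\le\sqrt{mn}/\eps$ because $\eps\ge\sqrt{n/m}$.
\end{proof}

\section{Transferring a Certificate}\label{sec:transfer}

In this section we prove Theorem~\ref{thm:transfer}. Both conditions on a certificate can be expressed through one quantity. For a grounded hypergraph $K$ and a positive semidefinite $n\times n$ matrix $Y$, define
\[
\mathcal Q_K(Y)=\sum_{e\in K}w_e\max_{u,v\in e}b_{uv}^TYb_{uv}.
\]
Let $\mathcal U(K)$ be the set of matrices $L_G$, where $G$ ranges over the underlying graphs of $K$. This set is compact and convex. Directly from the definitions,
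\begin{equation}\label{eq:two}
\mathcal Q_K(Y)=\max_{L\in\mathcal U(K)}\tr(LY)
\qquad\text{and}\qquad
\mathcal Q_K(L_\Gamma^{-1})=\sum_{e\in K}w_eR_\Gamma(e).
\end{equation}

\begin{claim}\label{cl:gauss}
If $K$ has rank at most $r$ and $g$ is a centered Gaussian vector with covariance $Y$, then $\mathcal Q_K(Y)\le\E\,Q_K(g)\le\kappa\,\mathcal Q_K(Y)$.
\end{claim}

\begin{proof}
It suffices to treat one hyperedge $e$. Let $X_1,\dots,X_N$ be the variables $b_{uv}^Tg$ for the $N\le r^2/2$ pairs in $e$. Their largest variance is $\sigma^2=\max_{u,v\in e}b_{uv}^TYb_{uv}$, which we may assume is positive. Clearly $\E\max_iX_i^2\ge\sigma^2$. For each $i$ we have $\E\exp(X_i^2/4\sigma^2)\le\sqrt2$. By Jensen's inequality,
\[
\exp\Big(\frac{\E\max_iX_i^2}{4\sigma^2}\Big)\le\sum_i\E\exp\Big(\frac{X_i^2}{4\sigma^2}\Big)\le\sqrt2N\le r^2 .
\]
Hence $\E\max_iX_i^2\le8\sigma^2\ln r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
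By Claim~\ref{cl:gauss}, for every $Y\succeq0$,
\begin{equation}\label{eq:close}
\mathcal Q_J(Y)\le\E\,Q_J(g)\le a\,\E\,Q_K(g)\le a\kappa\,\mathcal Q_K(Y),
\end{equation}
and the same holds with $J$ and $K$ exchanged.

We first check condition (1). Since $\Gamma$ is a certificate for $J$, \eqref{eq:two} and~\eqref{eq:close} give $\tr(L_\Gamma Y)\le\mathcal Q_J(Y)\le a\kappa\,\mathcal Q_K(Y)$. In other words,
\[
\min_{Y\succeq0,\ \tr Y=1}\ \max_{L\in\mathcal U(K)}\ \tr\big((a\kappa L-L_\Gamma)Y\big)\ge0 .
\]
The objective is affine in each variable, and both domains are compact and convex. By the minimax theorem, a single $L\in\mathcal U(K)$ makes the objective nonnegative for all $Y$. This means that $L_\Gamma/(a\kappa)\preceq L$.

For condition (2), dividing the weights by $a\kappa$ multiplies all resistances by $a\kappa$. Therefore
\[
\sum_{e\in K}w_eR_{\Gamma/(a\kappa)}(e)=a\kappa\,\mathcal Q_K(L_\Gamma^{-1})\le(a\kappa)^2\mathcal Q_J(L_\Gamma^{-1})\le(a\kappa)^2\beta.\qedhere
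\]
\end{proof}

\section{Constructing a Sparsifier from Certificates}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. We first describe a procedure $\Samp(K,\Gamma,\eta)$, which draws a sample and finds its weights by searches alone.

\begin{lemma}\label{lem:sample}
Let $K$ be a grounded hypergraph with $s$ hyperedges, let $\Gamma$ be a small $\beta$-certificate for $K$ with $\beta\ge n$, and let $0<\eta<1$. With high probability, we can find an $\eta$-spectral sparsifier of $K$ with at most $k=O(\beta\eta^{-2}\log(sr)\log r)$ hyperedges, using $O(\log s)$ hyperedge searches with at most $k$ results each, and $\tO(k)$ additional time. The ground edges keep their weights, and each other hyperedge that is kept has its weight multiplied by a factor in $[1,2s]$.
\end{lemma}

\begin{proof}
Build the function $\tilde R$ of Lemma~\ref{lem:ss} for $\Gamma$. Put $z_{e,j}=2w_e\tilde R(v_{e,1},v_{e,j})$ and $z_e=\max_jz_{e,j}$. By the triangle inequality,
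\[
w_eR_\Gamma(e)\le z_e\le4w_eR_\Gamma(e).
\]
Let $\rho$ be as in Lemma~\ref{lem:jls}, and let $\ell^*=\lceil\log_2s\rceil$. For a ground edge set $q_e=1$. For any other hyperedge, let $q_e$ be the least number in $\{2^{-\ell}:0\le\ell\le\ell^*\}$ that is at least $\min\{1,\rho z_e\}$. Draw independent uniform integers $U_e\in[2^{\ell^*}]$, and keep $e$, with weight $w_e/q_e$, if $U_e\le2^{\ell^*}q_e$.

Let $G$ be the underlying graph in condition (1). It is connected, and $R_G\le R_\Gamma$. Hence Lemma~\ref{lem:jls} applies, and the sample is an $\eta$-spectral sparsifier with high probability. Its expected size is at most
\[
n+s2^{-\ell^*}+2\rho\sum_ez_e\le n+1+8\rho\beta,
\]
so by the Chernoff bound its size is at most $k$ with high probability.

To find the sampled hyperedges other than the ground edges, we run one hyperedge search for each $\ell=0,\dots,\ell^*$. In search $\ell$, an entry $(e,j)$ passes if
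\[
U_e\le2^{\ell^*-\ell}\qquad\text{and}\qquad\big(\ell=\ell^*\ \text{ or }\ \rho z_{e,j}>2^{-\ell-1}\big).
\]
Some entry of $e$ satisfies the second condition if and only if $q_e\ge2^{-\ell}$. Thus every hyperedge that is found belongs to the sample. Conversely, a sampled hyperedge is found in the search with $2^{-\ell}=q_e$, and in no search with a smaller $\ell$. This determines both the sample and its weights.
\end{proof}

\begin{algorithm}[ht]
\caption{Sparsifying $H$ with the help of $\Cert$}\label{alg:main}
$\lambda\gets2mW$, and $J\gets$ the ground edges, each of weight $\lambda$\;
\While{$\lambda>1/n^2$}{
 $\lambda\gets\lambda/2$\;
 $J\gets\Samp(H^\lambda,\ \Cert(J)/(4\kappa),\ 1/2)$\;
}
$J'\gets\Samp(H^\lambda,\ \Cert(J)/(4\kappa),\ \eps/5)$\;
$J''\gets\Samp(J',\ \Cert(J'),\ \eps/5)$\;
Return $H'$, obtained from $J''$ by deleting the ground edges\;
\end{algorithm}

The loop in Algorithm~\ref{alg:main} runs $O(\log(mnW))$ times. Each call uses fresh randomness. By a union bound, we may assume that every call with a valid input succeeds.

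\begin{claim}\label{cl:invariant}
Whenever the loop condition is tested, $J$ is $2$-close to $H^\lambda$, and consists of $\tO(n)$ hyperedges with moderate weights.
\end{claim}

\begin{proof}
Initially $Q_J(x)=\lambda\|x\|^2$ and $Q_H(x)\le2mW\|x\|^2=\lambda\|x\|^2$, so the claim holds. Suppose that it holds at the start of an iteration. After $\lambda$ is halved, $J$ is $4$-close to $H^\lambda$. By Theorem~\ref{thm:transfer}, $\Cert(J)/(4\kappa)$ is an $O(n\log^2r)$-certificate for $H^\lambda$. By Lemma~\ref{lem:sample}, the new $J$ is a $\frac12$-spectral sparsifier of $H^\lambda$, with $\tO(n)$ hyperedges and moderate weights. In particular, it is $2$-close to $H^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Claim~\ref{cl:invariant}, Theorem~\ref{thm:transfer} and Lemma~\ref{lem:sample}, the list $J'$ is an $(\eps/5)$-spectral sparsifier of $H^\lambda$ with $\tO(n/\eps^2)\le n^{O(1)}$ hyperedges. The last call to $\Samp$ has $\beta=O(n)$, so $J''$ has $O(n\log n\log r/\eps^2)$ hyperedges. Moreover, $J''$ is an $(\eps/2)$-spectral sparsifier of $H^\lambda$, since $2\eps/5+\eps^2/25\le\eps/2$. The stated costs follow from Lemma~\ref{lem:sample}.

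It remains to remove the ground edges. They have weight exactly $\lambda$ in $J''$, so
\begin{equation}\label{eq:ground}
|Q_{H'}(x)-Q_H(x)|\le\frac\eps2\big(Q_H(x)+\lambda\|x\|^2\big)\qquad\text{for all }x\in\mathbb R^V .
\end{equation}
Adding a constant to $x$ on a connected component of $H$ changes neither $Q_H(x)$ nor $Q_{H'}(x)$. We may therefore assume that $x$ vanishes at some vertex of each component. Every vertex $v$ is joined to such a vertex by a path of fewer than $n$ distinct hyperedges, each of weight at least $1$. By the Cauchy--Schwarz inequality, $x_v^2\le nQ_H(x)$. Since $\lambda\le1/n^2$, we get $\lambda\|x\|^2\le Q_H(x)$, and the right side of~\eqref{eq:ground} is at most $\eps Q_H(x)$.
\end{proof}

A grounded \emph{graph} is an $n$-certificate for itself, because $\sum_fc_fR_G(f)=n$. For graphs and $\eps=1/2$, we can thus let $\Cert$ simply read and return its input. Multiplying the weights of the output by $2/3$ gives the following form of quantum graph sparsification, which we use in the next section.

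\begin{corollary}\label{cor:graph}
Given a graph $G$ on $V\cup\{o\}$ with moderate weights, a small graph $\Gamma$ with $\frac13L_G\preceq L_\Gamma\preceq L_G$ can be found with high probability using $\tO(1)$ searches over the edges of $G$ with $\tO(n)$ results each, and $\tO(n)$ additional time.
\end{corollary}

\section{Finding a Certificate for a Short List}\label{sec:certify}

In this section we prove Theorem~\ref{thm:certify}. Let $w$ now denote the weights of $J$, and note that $s\ge n$. We identify an entry $f=(e,j)$, where $j\ge2$, with the graph edge $\{v_{e,1},v_{e,j}\}$, and write $F_e$ for the set of these entries of $e$. Thus $F_e$ is a star on the vertices of $e$.

\subsection{The Algorithm}

The algorithm has $T=\lceil\log_2r\rceil$ rounds. Round $t$ uses a graph $G_t$ with one edge of weight $c_t(f)>0$ for each entry $f$. These weights are never written down. Initially $c_1(f)=w_e/r$ for $f\in F_e$. Let $\mu=C(s/n)\log s$, where $C$ is a large constant.

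\begin{algorithm}[ht]
\caption{$\Cert(J)$}
\For{$t=1,\dots,T$}{
 Find a small graph $\Gamma_t$ with $\frac13L_{G_t}\preceq L_{\Gamma_t}\preceq L_{G_t}$, by Corollary~\ref{cor:graph}\;
 Build $\tilde R_t$ for $\Gamma_t$ by Lemma~\ref{lem:ss}, and define $a_t(f)=c_t(f)\tilde R_t(f)$\;
 Sample each entry $f$ independently with probability $\pi_t(f)$, the least power of two that is at least $\min\{1,\mu a_t(f)\}$\;
 For each $e\in J$, let $\hat A_t(e)$ be the sum of $a_t(f)/\pi_t(f)$ over the sampled $f\in F_e$, and store $Z_t(e)=2\hat A_t(e)+n/s$\;
 Define $c_{t+1}(f)=w_e\,a_t(f)/Z_t(e)$ for $f\in F_e$\;
}
Return the graph $\Gamma$ with $L_\Gamma=\frac1T\sum_tL_{\Gamma_t}$\;
\end{algorithm}

Each $G_t$ contains the ground edges and is therefore connected. The number $Z_t(e)$ stands in for the exact normalizer $A_t(e)=\sum_{f\in F_e}a_t(f)$, which we cannot afford to compute.

\begin{claim}\label{cl:norm}
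With high probability, in every round $Z_t(e)\ge A_t(e)$ for all $e$, $\sum_eZ_t(e)\le27n$, and $O(s\log s)$ entries are sampled.
\end{claim}

\begin{proof}
We have $R_{G_t}\le R_{\Gamma_t}\le\tilde R_t\le6R_{G_t}$. Hence $\sum_eA_t(e)\le6\sum_fc_t(f)R_{G_t}(f)=6n$. The expected number of sampled entries is at most $12\mu n=O(s\log s)$, and the Chernoff bound gives the last assertion.

The estimate $\hat A_t(e)$ has mean $A_t(e)$. It is a sum of independent terms, each of which is either deterministic or lies in $[0,1/\mu]$. By the Chernoff bound, each of the inequalities
\[
A_t(e)\le2\hat A_t(e)+n/s,\qquad\hat A_t(e)\le2A_t(e)+n/s
\]
fails with probability at most $\exp(-\mu n/(8s))=s^{-\Omega(C)}$. When both hold, we have $A_t(e)\le Z_t(e)\le4A_t(e)+3n/s$. Summing over the $s$ hyperedges gives $\sum_eZ_t(e)\le24n+3n$.
\end{proof}

From now on we assume the conclusion of Claim~\ref{cl:norm}. It implies that $\sum_{f\in F_e}c_t(f)\le w_e$ for all $t\le T+1$. In particular, every $G_t$ is an underlying graph of $J$. Unrolling the update gives
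\begin{equation}\label{eq:product}
c_t(f)=\frac{w_e}{r}\prod_{i<t}\frac{w_e\tilde R_i(f)}{Z_i(e)}\qquad\text{for }f\in F_e .
\end{equation}

\begin{claim}\label{cl:cert}
The graph $\Gamma$ is a $108n$-certificate for $J$.
\end{claim}

\begin{proof}
The average of the graphs $G_t$ is an underlying graph of $J$, and its matrix dominates $L_\Gamma$. This is condition (1).

Fix $f\in F_e$. By~\eqref{eq:cond} and the inequality of arithmetic and geometric means,
\[
\frac1{R_\Gamma(f)}\ge\frac1T\sum_t\frac1{R_{\Gamma_t}(f)}\ge\Big(\prod_t\tilde R_t(f)\Big)^{-1/T}.
\]
Since $c_{T+1}(f)\le w_e$, equation~\eqref{eq:product} gives $\prod_tw_e\tilde R_t(f)\le r\prod_tZ_t(e)$. As $r^{1/T}\le2$, we obtain
\[
w_eR_\Gamma(f)\le\Big(\prod_tw_e\tilde R_t(f)\Big)^{1/T}\le2\Big(\prod_tZ_t(e)\Big)^{1/T}\le\frac2T\sum_tZ_t(e).
\]
By the triangle inequality, $w_eR_\Gamma(e)\le\frac4T\sum_tZ_t(e)$. Summing over $e$ gives at most $4\cdot27n$, which is condition (2).
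\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certify}]
By Claim~\ref{cl:cert}, only the cost remains to be checked. We first show that the weights $c_t(f)$ are moderate, so that Corollary~\ref{cor:graph} applies. They are at most $w_e$. Let $w(J)$ be the total weight of $J$. Evaluating~\eqref{eq:cond} on a cut gives $\tilde R_i(f)\ge R_{G_i}(f)\ge1/w(J)$. Hence each of the $O(\log r)$ factors in the product in~\eqref{eq:product} is at least $w_e/(27n\,w(J))$, which is moderate. So $c_t(f)$ is moderate. It follows that each $\Gamma_t$ is small, and so is $\Gamma$.

We keep the structures $\tilde R_i$ and the numbers $Z_i(e)$ in the QRAM. By~\eqref{eq:product}, the values $c_t(f)$, $a_t(f)$ and $\pi_t(f)$ can then be computed in time $\tO(1)$ from $e$ and the two endpoints of $f$. Consequently, each search over the edges of $G_t$ in Corollary~\ref{cor:graph} is an entry search over $J$, with $\tO(n)$ results. The sample in round $t$ is drawn by one more entry search, in which $f$ passes if its random number falls below $\pi_t(f)$. By Claim~\ref{cl:norm}, this search has $\tO(s)$ results. All other work takes time $\tO(s)$ per round.
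\end{proof}

\section{Proving the Lower Bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We construct $\Theta(n/\eps^2)$ hyperedges, at least half of which must appear in any sparsifier, and hide each of them in its own part of the input.

\subsection{An Unsparsifiable Graph}

Let $d=\max\{1,\lfloor1/(1200\eps^2)\rfloor\}$. It is well known that graphs of degree about $1/\eps^2$ may be impossible to sparsify (see~\cite{ACK}). We need a version that also covers the number of edges \emph{touching} a set. For a $d\times d$ matrix $M$ and $I,I'\subseteq[d]$, let $M(I,I')$ be the sum of the entries in $I\times I'$. Fix $\theta\in\{1,2\}$, and put
\[
\phi_M(I,I')=M(I,[d])+M([d],I')-\theta M(I,I').
\]
View $M$ as a weighting of $K_{d,d}$, with $I$ on the left and $I'$ on the right. For $\theta=1$, this is the weight of the edges touching $I\cup I'$. For $\theta=2$, it is the weight of the edges leaving $I\cup I'$. Let $\mathbf 1$ denote the all-ones matrix.

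\begin{claim}\label{cl:gadget}
If $|\phi_M(I,I')-\phi_{\mathbf 1}(I,I')|\le\eps\phi_{\mathbf 1}(I,I')$ for all $I,I'$, then at least half of the entries of $M$ are nonzero.
\end{claim}

\begin{proof}
If $d=1$, take $I=\{1\}$ and $I'=\emptyset$, and use $\eps<1$. Otherwise $\eps\sqrt d\le1/\sqrt{1200}$. Let $\Delta=M-\mathbf 1$. We have
\[
\theta\Delta(I,I')=\phi_\Delta(I,\emptyset)+\phi_\Delta(\emptyset,I')-\phi_\Delta(I,I').
\]
Since $\phi_{\mathbf 1}\le d^2$, this gives $|\Delta(I,I')|\le3\eps d^2$. Splitting according to signs, we get $y^T\Delta y'\le12\eps d^2$ for all $y,y'\in\{\pm1\}^d$.

Suppose that row $i$ of $M$ has $k_i$ zeros, and that $\sum_ik_i>d^2/2$. Row $i$ of $\Delta$ has Euclidean norm at least $\sqrt{k_i}\ge k_i/\sqrt d$. For uniformly random $y'$, Khintchine's inequality~\cite{Sza} gives
\[
\E\max_yy^T\Delta y'=\sum_i\E\,|(\Delta y')_i|\ge\frac1{\sqrt2}\sum_i\frac{k_i}{\sqrt d}>\frac{d^{3/2}}{2\sqrt2}.
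\]
Hence $\eps\sqrt d>1/(24\sqrt2)=1/\sqrt{1152}$, a contradiction.
\end{proof}

\subsection{Hiding the Graph}

Regard the input as a table with $m$ rows, one for each hyperedge, and fix a \emph{default} table. Let $t\le m/4$. Choose $t$ disjoint \emph{blocks} of $N=\lfloor m/t\rfloor$ rows each, so that $tN\ge3m/4$. In each row, fix $h$ disjoint sets of entries, called \emph{slots}. A \emph{hidden input} $x=(x_1,\dots,x_t)$ selects, for each block $b$, one slot $x_b$ in one row of that block, and overwrites it with fixed contents that depend only on $b$. We call these $t$ rows \emph{special}.

\begin{lemma}\label{lem:hide}
Suppose that a quantum algorithm always outputs at most $m/10$ rows, and that on every hidden input, with probability at least $2/3$, its output includes at least half of the special rows. With entry queries, it makes $\Omega(\sqrt{tmh})$ queries. With queries to whole rows, it makes $\Omega(\sqrt{tm})$ queries.
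\end{lemma}

\begin{proof}
Choose $x$ and $b$ uniformly and independently, and obtain $x'$ from $x$ by drawing $x_b$ again. Let $e$ be the row of $x_b$. On input $x$, the output contains $e$ with probability at least $1/3$. Given $x'$ and $b$, the row $e$ is uniform in block $b$, and $b$ is independent of $x'$. So on input $x'$, the output contains $e$ with probability at most $(m/10)/(tN)\le2/15$.

Defer all measurements to the end, and let $\psi_x^\tau$ be the state after $\tau$ of the $q$ queries. The probabilities of an event in two pure states differ by at most the Euclidean distance between the states. Hence $\E\|\psi_x^q-\psi_{x'}^q\|\ge1/3-2/15=1/5$. Define
\[
\Phi_\tau=\E\operatorname{Re}\langle\psi_x^\tau,\psi_{x'}^\tau\rangle=1-\tfrac12\E\|\psi_x^\tau-\psi_{x'}^\tau\|^2 .
\]
Then $\Phi_0=1$ and $\Phi_q\le1-1/50$.

Consider an entry query, and let $\psi_x$ denote the state just before it. For a slot $y$, let $P_y$ be the projection onto the queries to entries of $y$. The oracles for $x$ and $x'$ are block diagonal with respect to the query address, and they agree outside the ranges of $P_{x_b}$ and $P_{x'_b}$. These two projections are equal or orthogonal. So the query changes $\langle\psi_x,\psi_{x'}\rangle$ by at most
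\[
2\|P_{x_b}\psi_x\|\,\|P_{x_b}\psi_{x'}\|+2\|P_{x'_b}\psi_x\|\,\|P_{x'_b}\psi_{x'}\| .
\]
By symmetry, the two terms have the same expectation. For fixed $x$, the $t$ projections $P_{x_b}$ are orthogonal, so $\E\|P_{x_b}\psi_x\|^2\le1/t$. For fixed $x'$, the slot $x_b$ is uniform among all $tNh$ slots of the blocks, so $\E\|P_{x_b}\psi_{x'}\|^2\le1/(tNh)$. By the Cauchy--Schwarz inequality, the query changes $\Phi$ by at most $4/(t\sqrt{Nh})$. Therefore $q\ge t\sqrt{Nh}/200=\Omega(\sqrt{tmh})$.

For queries to whole rows, let $P_y$ project onto the queries to the row of $y$. The second expectation is now at most $1/(tN)$, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split $V$ into a set $A$ of size $\lfloor n/2\rfloor$ and a set $D$ of size at least $r$. Let $F$ be a union of $\lfloor|A|/(2d)\rfloor$ vertex-disjoint copies of $K_{d,d}$ in $A$, and let $t$ be its number of edges. Since $\eps\ge n^{-1/2}$, we have $2d\le|A|$. Hence $t=\Omega(n/\eps^2)$ and $t\le nd/4\le m/4$.

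Each default row lists $r$ distinct vertices of $D$, and has $h=\lfloor r/2\rfloor$ slots of two entries each. We use one block for each edge of $F$, and overwrite the selected slot with the two endpoints of that edge. Every hidden input is then an unweighted $r$-uniform hypergraph. (If $m\le\binom{|D|}r$, we can choose distinct default rows, and then there are no parallel hyperedges.)

Consider a set $S=I\cup I'$ inside one copy of $K_{d,d}$. Only the special hyperedges of this copy meet $S$. If $r\ge3$, each of them has a vertex in $D$, so it is cut exactly when its edge of $F$ touches $S$. If $r=2$, it is cut exactly when that edge leaves $S$. Let $M$ be the matrix of weights that an $\eps$-cut sparsifier gives to these hyperedges. Then $M$ satisfies the hypothesis of Claim~\ref{cl:gadget}, with $\theta=1$ in the first case and $\theta=2$ in the second. So the sparsifier contains at least half of the special hyperedges of every copy.

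We may assume that the algorithm discards any output with more than $m/10$ indices. Lemma~\ref{lem:hide} now gives the bounds $\Omega(\sqrt{tmh})=\Omega(\sqrt{mnr}/\eps)$ and $\Omega(\sqrt{tm})=\Omega(\sqrt{mn}/\eps)$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of Corollary~\ref{cor:directed}}

For the upper bound we use the reduction of~\cite{KPS}. Form an undirected hypergraph on the vertex set $(V\times V)\cup\{*\}$, in which the hyperarc $e$ becomes the hyperedge $(T_e\times T'_e)\cup\{*\}$ with the same weight. Given $x\in\mathbb R^V$, set $y_*=0$ and $y_{(u,v)}=(x_u-x_v)_+$. The contribution of each hyperedge to the energy of $y$ equals the contribution of its hyperarc to the energy of $x$. Hence a spectral sparsifier of the undirected hypergraph gives one of the directed hypergraph. A hyperedge query can be simulated with $O(1)$ hyperarc queries. Theorem~\ref{thm:main}, applied with $n^2+1$ vertices, now gives the upper bound.

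For the lower bound, split $V$ into sets $A$ and $B$ of size $\lfloor n/3\rfloor$ and a remainder $D$. Build $F$ in $A$ as in the proof of Theorem~\ref{thm:lower}. Each default hyperarc has two tail vertices and one head vertex, all in $D$, and its whole row is a single slot. For each edge $f$ of $F$ and each $v\in B$ there is a block, whose special hyperarc has tail $f$ and head $\{v\}$. The number of blocks is $t=\Omega(n^2/\eps^2)$, and $t\le m/4$.

For $S\subseteq A$ and $v\in B$, consider the indicator vector of $S\cup(B\setminus\{v\})$. The hyperarcs that contribute to its energy are exactly the special ones whose head is $v$ and whose tail touches $S$. Apply Claim~\ref{cl:gadget}, with $\theta=1$, to each $v$ and each copy of $K_{d,d}$. It shows that every $\eps$-cut sparsifier contains at least half of the special hyperarcs. By Lemma~\ref{lem:hide}, $\Omega(\sqrt{tm})=\Omega(n\sqrt m/\eps)$ queries are needed. \qed

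\end{document}
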